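\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\B{{\mathbb B}}
\def\ff{{\mathcal F}}
\def\m{{\sf m}}
\def\ii{{\bf i}}
\def\ep{\epsilon}
\def\osc{\mathop{\rm osc}\nolimits}
\def\vol{\mathop{\rm vol}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\loc{{\rm loc}}
\def\endofproof{\ \rule{6pt}{6pt}}
\newcommand{\stmt}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\it Proof.} }

\begin{document}

\noindent
{\Large\bf A short proof of exponential mixing for Gibbs measures of smooth contact Anosov flows}

\bigskip

\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\large\bf Abstract}

\medskip

\noindent
We give a short proof that every Gibbs measure of a sufficiently smooth contact Anosov flow is exponentially mixing, together with the underlying estimates for Ruelle transfer operators. No Lyapunov exponents or Pesin sets are involved. Stoyanov has stated this theorem for $C^5$ flows, and we do not reach that regularity: the number of derivatives we need depends on the dimension and on the ratio of the extreme expansion rates. All $C^\infty$ contact Anosov flows are covered, in particular the geodesic flows of all closed smooth manifolds of negative curvature.

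\section{Introduction}

By a theorem of Liverani \cite{L}, a $C^4$ contact Anosov flow mixes exponentially fast with respect to its contact volume. The main theorem of Stoyanov's paper \cite{St3} asserts the same for every Gibbs measure of a $C^5$ contact Anosov flow. Here we obtain this conclusion by a much shorter argument. {\bf Our result falls short of the statement in \cite{St3} in one respect: it requires more than five derivatives.} The potentials, the observables and the estimates are as general as in \cite{St3}.

Hyperbolicity and mixing alone do not give a rate of decay of correlations for a flow, as Ruelle \cite{R} and Pollicott \cite{Po} showed. Chernov \cite{Ch} obtained a stretched exponential rate for a class of three-dimensional Anosov flows. Dolgopyat \cite{D} then found a way to turn non-integrability of $E^s\oplus E^u$ into cancellations for transfer operators. This gave exponential mixing for all Gibbs measures of geodesic flows on negatively curved surfaces. Tsujii and Zhang \cite{TZ} extended that result to all mixing $C^\infty$ Anosov flows in dimension three.

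In higher dimensions the foliations are only H\"older and the expansion is not conformal. Stoyanov treated all Gibbs measures under geometric assumptions on the flow in \cite{St1}. In \cite{St2} he treated general contact flows, assuming that the measure has a Pesin set with exponentially small tails. Gou\"ezel and Stoyanov \cite{GS} derived this assumption from a large deviation property of the derivative cocycle. They showed that the property can fail for general cocycles, and asked whether exponential mixing can be proved without it.

Let $M$ be a closed connected Riemannian manifold of dimension $2d+1$. Let $\phi_t$ be an Anosov flow on $M$ which is the Reeb flow of a contact form $\omega$. Fix $0<\lambda\leq\Lambda$ such that
\begin{equation}\label{rates}
C^{-1}e^{-\Lambda t}\|v\|\leq\|d\phi_t(v)\|\leq Ce^{-\lambda t}\|v\|\quad,\quad v\in E^s,\ t\geq0,
\end{equation}
and such that the same holds for $d\phi_{-t}$ on $E^u$. Set $\kappa=\Lambda/\lambda$. The integer $r=r(d,\kappa)$ below is defined in (\ref{constants}).

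\stmt{Theorem 1.1.} {\it Assume that $\omega$ is $C^\infty$, or just $C^{r+3}$. Let $\m$ be the Gibbs measure of a H\"older function $F_0:M\to\R$. For each $\alpha\in(0,1]$ there are $C,c>0$ such that
$$\left|\int A\cdot(B\circ\phi_t)\,d\m-\int A\,d\m\int B\,d\m\right|\leq Ce^{-ct}\|A\|_\alpha\|B\|_\alpha$$
for all $A,B\in C^\alpha(M)$ and all $t\geq0$.}

\bigskip

As usual, this follows from a spectral estimate. A Markov family gives a one-sided subshift $(\Sigma^+,\sigma)$ and a return time $\tau$ (see Sect.~2). Let $|h|_\theta$ be the least constant such that $|h(x)-h(x')|\leq|h|_\theta\theta^n$ whenever $x,x'\in\Sigma^+$ share their first $n\geq 0$ symbols. Let $\ff_\theta$ be the space of functions with $|h|_\theta<\infty$. With $\|\cdot\|_0$ the supremum norm, set
$$\|h\|_\theta=\|h\|_0+|h|_\theta\ ,\qquad \|h\|_{\theta,b}=\|h\|_0+\frac{|h|_\theta}{|b|}\ ,\qquad
{\mathcal L}_fh(x)=\sum_{\sigma x'=x}e^{f(x')}h(x').$$
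For real $f$, let $P_f$ be the number for which $f-P_f\tau$ has zero pressure.

\stmt{Theorem 1.2.} {\it For a flow as in Theorem 1.1 there is $\theta_0<1$ with the following property. For every $\theta\in[\theta_0,1)$ and every real $f\in\ff_\theta$ there are $\rho<1$ and $a_0,b_0,T_0,C>0$ such that
$$\|{\mathcal L}^n_{f-(P_f+a+\ii b)\tau}h\|_{\theta,b}\leq C\rho^n\|h\|_{\theta,b}$$
whenever $|a|\leq a_0$, $|b|\geq b_0$, $n\geq T_0\log|b|$ and $h\in\ff_\theta$.}

\stmt{Remark.} In \cite{St3} these theorems are stated for $C^5$ and $C^2$ flows respectively. Our $r$ is far larger, and we claim nothing for less regular flows. In \cite{St3} the assumption of \cite{St2} is removed by means of Lemma 4.3 there. We do not use that lemma, and we were unable to verify its proof. It bounds the pressure of an infimum of potentials from below by the infimum of their pressures, whereas monotonicity gives the opposite inequality.

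\bigskip

The main point of our proof is Proposition 4.2. It says that along {\it every} orbit, at a positive proportion of times, there is a cylinder on which the temporal distance function has oscillation comparable to $1/|b|$. No measure appears in this statement, so no exceptional set has to be controlled.

Several ideas are borrowed. The closest earlier argument is that of Tsujii and Zhang \cite{TZ}. They use Taylor expansions of high order, adapt the scale to the oscillation of the temporal distance, and ask for cancellation only at a positive proportion of times. The last feature is also present in \cite{St2}. Replacing smooth objects by polynomials whose degree is dictated by the expansion rates goes back to Yomdin \cite{Y}. The link between the temporal distance and $d\omega$ is due to Katok and Burns \cite{KB} and was sharpened in \cite{L}. Orbit segments are parametrised as in Shilnikov \cite{Sh}. Sect.~5 is a variant of Dolgopyat's method of majorants, and the passage to correlations follows \cite{Po} and \cite{D}.

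Sect.~2 fixes the symbolic notation. Sect.~3 contains two elementary lemmas on polynomials. In Sect.~4 we approximate the temporal distance by a generating function and prove Proposition 4.2. Sect.~5 derives an $L^2$ estimate from it, and Sect.~6 completes the proofs.

\section{Preliminaries}

Throughout, $C$ and $c$ are positive constants that may change from line to line. They never depend on the frequency $b$ or on the orbit considered.

\subsection{Markov families and the temporal distance}

Fix a Markov family of small rectangles $R_j=[U_j,S_j]$ with an aperiodic transition matrix (\cite{B}, \cite{BR}). The sets $U_j\subset W^u_\loc(z_j)$ and $S_j\subset W^s_\loc(z_j)$ contain $z_j$ and are the closures of their interiors. As in \cite{D}, we take $R_j$ to be a union of pieces of strong stable leaves through the points of $U_j$.

Let $\Sigma$ be the two-sided subshift and $\pi:\Sigma\to\bigcup R_j$ the H\"older coding map, so that $\pi(\sigma z)=\phi_{\tau(z)}\pi(z)$. We write points of $\Sigma$ as $y.x$, with {\it past} $y=(\ldots,y_{-2},y_{-1})$ and {\it future} $x\in\Sigma^+$. Points with the same future are coded into one local strong stable leaf, and $\tau$ depends only on the future. {\bf Fix} $\theta_0\in[e^{-\lambda\min\tau},1)$ with $\tau\in\ff_{\theta_0}$.

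All words and concatenations below are assumed admissible. We write $|w|$ for the length of a word, $[w]\subset\Sigma^+$ for its cylinder, and $\tau_n$ for Birkhoff sums. If $x_0=x'_0$, set
$$\psi_y(x,x')=\sum_{n\geq1}\big[\tau(y_{-n}\ldots y_{-1}x)-\tau(y_{-n}\ldots y_{-1}x')\big].$$
This is the time for which $\pi(y.x')$ has to flow to reach $W^u_\loc(\pi(y.x))$. Clearly $\psi_y(x,x'')=\psi_y(x,x')+\psi_y(x',x'')$, and for a word $u$,
\begin{equation}\label{cocycle}
\psi_{yu}(x,x')=\tau_{|u|}(ux)-\tau_{|u|}(ux')+\psi_y(ux,ux').
\end{equation}
The {\it oscillation} of a non-empty word $w$ is
$$\osc(w)=\sup\{|\psi_y(x,x')-\psi_{y'}(x,x')|\ :\ x,x'\in[w],\ \ y,y'\mbox{ pasts}\}.$$
If $y$ is the past of $z_j$, then $\pi(y.x)\in U_j$ for all $x\in[j]$, so $\psi_y$ vanishes on $[j]\times[j]$. Together with (\ref{cocycle}) this gives, for all $x,x'\in[w]$, all pasts $y$ and all symbols $j$,
\begin{equation}\label{basic}
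|\psi_y(x,x')|\leq\osc(w)\ ,\qquad|\tau(jx)-\tau(jx')|\leq\osc(w).
\end{equation}
Also $\osc(w)\leq C\theta_0^{|w|}$. For $\theta\geq\theta_0$ we can therefore define
$$\Omega_\theta(w)=\sup_{u,v}\ \theta^{-|u|-|v|}\osc(uwv),$$
where $u$ and $v$ may be empty. By construction,
\begin{equation}\label{Omega}
\osc(uwv)\leq\Omega_\theta(uwv)\leq\theta^{|u|+|v|}\,\Omega_\theta(w).
\end{equation}

For $p\in M$, $p^s\in W^s_\loc(p)$ and $p^u\in W^u_\loc(p)$, the {\it temporal distance} $\Delta_p(p^s,p^u)$ is the small number $t$ for which $\phi_t(W^u_\loc(p^s))$ meets $W^s_\loc(p^u)$. If $p=\pi(\bar y.\bar x)$, set
$$p^s(y)=\pi(y.\bar x)\in W^s_\loc(p)\ ,\qquad p^u(x)=\phi_{\psi_{\bar y}(\bar x,x)}\pi(\bar y.x)\in W^u_\loc(p).$$
The orbit of $\pi(y.x)$ meets $W^u_\loc(p^s(y))$ at time $\psi_y(\bar x,x)$ and $W^s_\loc(p^u(x))$ at time $\psi_{\bar y}(\bar x,x)$. Hence
\begin{equation}\label{dictionary}
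\Delta_p(p^s(y),p^u(x))=\psi_{\bar y}(\bar x,x)-\psi_y(\bar x,x).
\end{equation}

\subsection{Ruelle operators}

We use the following standard facts (Chapters 2--4 in \cite{PP}). Let $f\in\ff_\theta$ be real, with $\theta\geq\theta_0$. Adding a coboundary to $f-P_f\tau$ gives $g\in\ff_\theta$ with ${\mathcal L}_g1=1$. This conjugates the transfer operators by a fixed positive function in $\ff_\theta$. Set $L_s={\mathcal L}_{g-s\tau}$ and $L=L_0$. There is a $\sigma$-invariant probability measure $\nu$ with $L^*\nu=\nu$, and
\begin{equation}\label{RPF}
\nu([wv])\geq c^{|v|}\nu([w])\ ,\qquad\Big\|L^nh-\int h\,d\nu\Big\|_0\leq Ce^{-cn}\|h\|_\theta.
\end{equation}
For $s=a+\ii b$ with $|a|\leq1$ we have the Lasota--Yorke inequality
\begin{equation}\label{LY}
\|L_s^nh\|_\theta\leq Ce^{C|a|n}\big((1+|b|)\|h\|_0+\theta^n|h|_\theta\big),
\end{equation}
and the essential spectral radius of $L_s$ is at most $\theta e^{C|a|}$ (Chapter 10 in \cite{PP}).

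\section{Polynomials along a sequence of contractions}

{\bf Fix the constants}
\begin{equation}\label{constants}
\delta=\frac1{18\kappa}\ ,\quad\ell=\lceil108\kappa^2\rceil\ ,\quad D=\binom{\ell+d}{d}-1\ ,\quad r=\lceil\exp(36\kappa\ell D/\delta)\rceil.
\end{equation}
Thus $D$ is the dimension of the space $V$ of real polynomials on $\R^d$ of degree at most $\ell$ that vanish at $0$.

Let $\B\subset\R^d$ be a fixed closed ball centred at $0$, and let $C_0$ be a fixed constant. For an integer $k$ write $\|F\|_k$ for the $C^k$ norm, and set $J_k(F)=\max_{|\beta|\leq k}|\partial^\beta F(0)|$. Call $\gamma:\B\to\B$ a {\it $T$-contraction} if
$$\gamma(0)=0\ ,\qquad\|\gamma\|_r\leq C_0e^{-\lambda T}\ ,\qquad\|d\gamma(0)^{-1}\|\leq C_0e^{\Lambda T}.$$
In this section the constants $C$ do not depend on $T$, and $T$ is taken large enough to absorb them.

\stmt{Lemma 3.1.} {\it Let $\gamma$ be a $T$-contraction, let $F\in C^r(\B)$ vanish at $0$, and let $1\leq k<r$. Then:}

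\medskip

(a) $e^{-2k\Lambda T}J_k(F)\leq J_k(F\circ\gamma)\leq e^{-\lambda T/2}J_k(F)$ {\it and} $\|F\circ\gamma\|_r\leq\|F\|_r$.

\medskip

(b) {\it If $J_k(F)\leq e^{-r\lambda T}\|F\|_r$, then $\|F\circ\gamma\|_r\leq D^{-1}e^{-k\lambda T}\|F\|_r$.}

\pf A derivative of $F\circ\gamma$ is a sum of terms, each equal to $(\partial^\beta F)\circ\gamma$ times a product of $|\beta|$ derivatives of $\gamma$. This and $F(0)=0$ give the upper bounds in (a). Differentiating $\gamma\circ\gamma^{-1}={\rm id}$ gives, by induction, $|\partial^\beta\gamma^{-1}(0)|\leq Ce^{(2|\beta|-1)\Lambda T}$. Writing $F=(F\circ\gamma)\circ\gamma^{-1}$ near $0$, we get $J_k(F)\leq Ce^{(2k-1)\Lambda T}J_k(F\circ\gamma)$. This proves (a).

For (b), write $F=F_1+F_2$, where $F_1$ is the Taylor polynomial of degree $k$. Then $\|F_1\circ\gamma\|_r\leq Ce^{-r\lambda T}\|F\|_r$. By Taylor's formula, $|(\partial^\beta F_2)\circ\gamma|\leq Ce^{-(k+1-|\beta|)\lambda T}\|F\|_r$ for $|\beta|\leq r$. Altogether $\|F\circ\gamma\|_r\leq Ce^{-(k+1)\lambda T}\|F\|_r$.\endofproof

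\bigskip

Let $\gamma_1,\gamma_2,\ldots$ be $T$-contractions, and set $\Gamma_0={\rm id}$ and $\Gamma_i=\gamma_1\circ\cdots\circ\gamma_i$. An index $i$ is {\it $k$-regular} if
\begin{equation}\label{regular}
\|Q\circ\Gamma_i\|_r\leq e^{r\lambda T}J_k(Q\circ\Gamma_i)\quad\mbox{for all }Q\in V,
\end{equation}
and {\it $k$-irregular} otherwise.

\stmt{Lemma 3.2.} {\it For every $n\geq1$ there are at most $3\kappa\ell Dn$ pairs $(i,k)$ with $0\leq i<n$ and $1\leq k<r$ such that $i$ is $k$-irregular.}

\pf By Lemma 3.1(a), the sets $K_i=\{Q\in V:\|Q\circ\Gamma_i\|_r\leq1\}$ form an increasing sequence of symmetric convex bodies. Moreover
$$\|Q\circ\Gamma_n\|_r\geq e^{-2\ell\Lambda Tn}J_\ell(Q)\geq e^{-3\ell\Lambda Tn}\|Q\|_r,$$
so $\vol K_n\leq e^{3\ell D\Lambda Tn}\vol K_0$.

Suppose that $i$ is $k$-irregular. By Lemma 3.1(b), some line through $0$ meets $K_{i+1}$ in a chord at least $De^{k\lambda T}$ times as long as its chord in $K_i$. Now consider any symmetric convex body with a central chord of length $l$, whose projection along that chord has volume $v$. The length of parallel chords is an even concave function on the projection, so the volume of the body lies between $lv/D$ and $lv$. It follows that $\vol K_{i+1}\geq e^{k\lambda T}\vol K_i$.

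Let $k_i$ be the largest $k<r$ for which $i$ is $k$-irregular, and $k_i=0$ if there is none. Comparing the two volume estimates gives $\sum_{i<n}k_i\leq3\kappa\ell Dn$.\endofproof

\section{Contact Anosov flows}

\subsection{Temporal distance and generating functions}

Around each $p\in M$ there is a chart $(\xi,\eta,\zeta)\in\R^d\times\R^d\times\R$ in which
$$\omega=d\zeta+\eta\cdot d\xi\ ,\qquad W^u_\loc(p)=\{\eta=0,\zeta=0\}\ ,\qquad W^s_\loc(p)=\{\xi=0,\zeta=0\}.$$
To obtain it, start from a finite Darboux atlas, in which the flow is generated by $\partial_\zeta$. Since $\omega$ vanishes on stable and unstable leaves, the two leaves through $p$ project to transversal Lagrangian submanifolds of $\R^{2d}$. An affine symplectic map makes them tangent to the coordinate planes. Two shears, of the forms $(\xi,\eta-\nabla F_1(\xi))$ and $(\xi-\nabla F_2(\eta),\eta)$, then straighten them. Each of these maps lifts to one preserving $\omega$, by a change of $\zeta$.

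These charts have uniform size, and they and their inverses have uniformly bounded $C^{r+1}$ norms. Near the origin, unstable leaves project to graphs over $\xi$ and stable leaves to graphs over $\eta$. By continuity of $E^u$ and $E^s$, the slopes of these graphs tend to $0$ at the origin, uniformly in $p$.

Let $\B\subset\R^d$ be the closed ball of a small radius $\ep_0$ about $0$. Given $p$ and $t\geq0$, define $\iota^s_t:\B\to W^s_\loc(p)$ by applying $\phi_t$ to the point $(0,\eta,0)$ of the chart at $\phi_{-t}p$. Define $\iota^u_t:\B\to W^u_\loc(p)$ by applying $\phi_{-t}$ to the point $(\xi,0,0)$ of the chart at $\phi_tp$. Set
$$\Delta_{t,t'}(\eta,\xi)=\Delta_p(\iota^s_t(\eta),\iota^u_{t'}(\xi)).$$
This function is only H\"older, but it is very close to a smooth one.

\stmt{Lemma 4.1.} {\it If $\ep_0$ is small enough, the following hold for all $p$ and all large $t$.}

\medskip

(a) {\it There is a function $G$ on $\B\times\B$ with $G(0,\cdot)=G(\cdot,0)=0$ and $\|G\|_r\leq C$ such that, at every point,}
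$$|dG|\leq Ce^{-\lambda t}\ ,\qquad|\Delta_{t,t}-G|\leq C|dG|^2.$$

(b) $ce^{-2\Lambda t}\leq\|\Delta_{t,t}\|_0\leq Ce^{-\lambda t}$.

\pf (a) Fix a large $T_1$ and divide $[-t,t]$ into intervals of lengths $l_0,\ldots,l_{n-1}\in[T_1,2T_1]$. Take the sections $\{\zeta=0\}$ at the corresponding $n+1$ points of the orbit of $p$. The Poincar\'e maps between them preserve both coordinate planes. So they have the form
$$(\xi,\eta)\mapsto(A_i\xi+a_i(\xi,\eta),\ A'_i\eta+a'_i(\xi,\eta)),$$
where $a_i,a'_i$ vanish to second order at $0$ and $a_i(0,\eta)=a'_i(\xi,0)=0$. By the choice of $T_1$ we may assume that $\|A_i^{-1}\|,\|A'_i\|\leq\frac14e^{-\lambda l_i/2}$. The orbits are the solutions of
$$\xi_i=A_i^{-1}(\xi_{i+1}-a_i(\xi_i,\eta_i))\ ,\qquad\eta_{i+1}=A'_i\eta_i+a'_i(\xi_i,\eta_i)\ ,\qquad0\leq i<n.$$
Fix a small $\ep_1$, and prescribe $\eta_0$ and $\xi_n$ of norm at most $\ep_1$. In the maximum norm, the right-hand sides define a $\frac12$-contraction of the $\ep_1$-ball in the remaining variables. Its derivatives up to order $r$ are bounded independently of $n$. By the implicit function theorem the solution is a function of $(\eta_0,\xi_n)$ whose $C^r$ norm is bounded independently of $n$. The equations also give $|\xi_i|\leq e^{-\lambda l_i/2}|\xi_{i+1}|$ and $|\eta_{i+1}|\leq e^{-\lambda l_i/2}|\eta_i|$. Hence
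\begin{equation}\label{ends}
|\xi_0|\leq e^{-\lambda t}|\xi_n|\ ,\qquad|\eta_n|\leq e^{-\lambda t}|\eta_0|.
\end{equation}

Let $2t+\Theta$ be the time this orbit takes from the first section to the last. Invariance of $\omega$ gives $d\Theta=\eta_n\cdot d\xi_n-\eta_0\cdot d\xi_0$. Define $G(\eta_0,\xi_n)=\Theta+\eta_0\cdot\xi_0$. Then $G(0,0)=0$ and
$$dG=\xi_0\cdot d\eta_0+\eta_n\cdot d\xi_n.$$
Together with (\ref{ends}), this proves everything in (a) except the last inequality.

Now take $\ep_0\ll\ep_1$ and $\eta,\xi\in\B$. By the definition of the temporal distance, there is an orbit segment of duration $2t+\Delta_{t,t}(\eta,\xi)$ with the following ends. It starts in the first chart, at a point $(\xi_0,\eta_0,\zeta_0)$ of the unstable leaf of $(0,\eta,0)$. It finishes in the last chart, at a point $(\xi_n,\eta_n,\zeta_n)$ of the stable leaf of $(\xi,0,0)$. For small $\ep_0$ it stays close to the orbit of $p$, so it is one of the orbits found above.

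Put $E=|\xi_0|+|\eta_n|$, which is comparable to $|dG(\eta_0,\xi_n)|$. Since the leaves have small slopes, $|\eta_0-\eta|+|\xi_n-\xi|\leq o(1)E$ as $\ep_0\to0$. Since $d^2G$ is bounded, it follows that
$$E\leq C|dG(\eta,\xi)|\ ,\qquad G(\eta_0,\xi_n)=G(\eta,\xi)+O(E^2).$$
Integrating $\omega=0$ along the two leaves gives $\zeta_0=-\eta_0\cdot\xi_0+O(E^2)$ and $\zeta_n=O(E^2)$. Therefore
$$\Delta_{t,t}(\eta,\xi)=\Theta-\zeta_0+\zeta_n=G(\eta,\xi)+O(E^2).$$

(b) The upper bound follows from (a). Integrating $\omega=0$ along the leaves in the single chart at $p$ gives $\Delta_{0,0}(\eta,\xi)=\eta\cdot\xi+o(|\eta|^2+|\xi|^2)$, uniformly in $p$. By (\ref{rates}), $\iota^s_t(\B)$ and $\iota^u_t(\B)$ contain balls of radius $ce^{-\Lambda t}$ about $p$. Taking $\eta=\xi$ of this size gives the lower bound.\endofproof

\subsection{Non-integrability along every orbit}

We first express $\osc$ in these coordinates. For a function $F$ on a product $Y\times Z$, set
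$$\square(F;Y,Z)=\sup_{\eta,\eta'\in Y,\ \xi,\xi'\in Z}|F(\eta,\xi)-F(\eta',\xi)-F(\eta,\xi')+F(\eta',\xi')|.$$
Let $p=\pi(\bar y.\bar x)$ and $t,t'\geq0$. Let $w=w(t,t')$ be the block of $\bar y.\bar x$ read by the orbit of $p$ during the time interval $[-t-t_*,t'+t_*]$, where $t_*$ is a large constant. Consider the pasts $y$ and futures $x$ that agree with $\bar y.\bar x$ on this block. Let $Y$ and $Z$ be the sets of the corresponding points $(\iota^s_t)^{-1}p^s(y)$ and $(\iota^u_{t'})^{-1}p^u(x)$. An extension $uwv$ of the block determines subsets $Y_u\subset Y$ and $Z_v\subset Z$ in the same way.

By the Markov property, $Z_v$ comes from a whole unstable leaf of a rectangle. One slides that leaf along the flow onto a strong unstable leaf, and then flows it backwards for a time between $t_*+|v|\min\tau-C$ and $t_*+|v|\max\tau+C$. The same holds for $Y_u$, with stable leaves and the forward flow. The leaves of rectangles have bounded diameter and, by compactness, contain balls of a fixed radius. So (\ref{rates}) shows that $Y,Z\subset\B$ if $t_*$ is large, and that:

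\medskip

(M1) $Y_u$ and $Z_v$ have diameters at most $C\theta_0^{|u|}$ and $C\theta_0^{|v|}$.

\medskip

(M2) For every $\ep>0$ there is $\ep'>0$, independent of $p,t,t'$, such that each of $Y$ and $Z$ contains a ball of radius $\ep'$ lying within distance $\ep$ of $0$.

\medskip

\noindent
For (M2), extend the block along $\bar y.\bar x$ by a number of symbols depending only on $\ep$. Finally, (\ref{cocycle}) and (\ref{dictionary}) give
\begin{equation}\label{box}
\osc(uwv)=\square(\Delta_{t,t'};Y_u,Z_v).
\end{equation}

\stmt{Proposition 4.2.} {\it There are $\theta_1\in[\theta_0,1)$ and $c_1,C_1>0$ such that the following holds for all large $b$. Every word of length at least $C_1\log b$ contains at least $c_1\log b$ subwords $w$, counted with their positions, for which}
\begin{equation}\label{good}
\frac{c_1}b\leq\osc(w)\leq\Omega_{\theta_1}(w)\leq\frac1b.
\end{equation}

\pf In our charts, $\phi_T$ on stable leaves and $\phi_{-T}$ on unstable leaves are $T$-contractions of $\B$, with $C_0$ independent of $T$. For first derivatives this is (\ref{rates}). For higher ones use induction on the order, splitting the flow into unit steps. Each higher derivative solves the linearised recursion, with a source term at least quadratic in the lower derivatives. The source at time $j$ is thus $O(e^{-2\lambda j})$, and $\sum_{j\leq T}e^{-\lambda(T-j)}e^{-2\lambda j}\leq Ce^{-\lambda T}$.

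{\bf Fix} $T>\max\tau$ large enough for Sect.~3 and Lemma 4.1. From now on constants may depend on $T$. Extend the given word to a sequence $\bar y.\bar x$ with position $0$ in the middle of the word, and let $p=\pi(\bar y.\bar x)$.

\medskip

{\bf Step 1. Reduction to a polynomial.} Let $n\geq1$ be the least integer with $\|\Delta_{nT,nT}\|_0\leq1/b$. By Lemma 4.1(b),
$$\frac{\log b}{2\Lambda}-C\leq nT\leq C\log b.$$
Set $m=\lfloor\delta n\rfloor$ and $t_i=(n-3m+i)T$, and write $F_{ij}=\Delta_{t_i,t_j}$ and $w_{ij}=w(t_i,t_j)$. Then $F_{ij}=F_{00}\circ(\Gamma_i\times\Gamma'_j)$, where $\Gamma_i$ and $\Gamma'_j$ are compositions of $T$-contractions as in Sect.~3. They represent $\phi_{iT}$ on a stable leaf and $\phi_{-jT}$ on an unstable leaf.

Let $G$ be given by Lemma 4.1 with $t=t_0$, and let $P$ be its Taylor polynomial of degree $\ell$ at $0$. Since $G$ vanishes on both coordinate planes, $P\in V\otimes V$. Let $G_{ij}$ and $P_{ij}$ be the compositions of $G$ and $P$ with $\Gamma_i\times\Gamma'_j$. {\bf We only consider $m\leq i,j\leq5m$.} Taylor's formula, (\ref{rates}) and (\ref{constants}) give
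$$\|G_{ij}-P_{ij}\|_1\leq Ce^{-\ell\lambda mT}\leq Cb^{-3}.$$
In Lemma 4.1(a), bound one factor $|dG|$ by $Ce^{-\lambda t_0}$ and the other by the chain rule. This gives
$$\|F_{ij}-G_{ij}\|_0\leq Ce^{-\lambda t_0}e^{5\Lambda mT}\|G_{ij}\|_1\leq Ce^{-\lambda nT/2}\|G_{ij}\|_1.$$
As $e^{-\lambda nT/2}\leq Cb^{-1/(4\kappa)}$, for large $b$ we obtain
\begin{equation}\label{approx}
\|F_{ij}-P_{ij}\|_0\leq b^{-\delta}\|P_{ij}\|_1+2b^{-2}.
\end{equation}

{\bf Step 2. Regular pairs.} Apply Lemma 3.2 to the first $6m$ indices of both sequences $\Gamma_i$ and $\Gamma'_j$. The total count is at most $36\kappa\ell Dm\leq\delta m\sum_{k=1}^{r-1}1/k$. So for some $k<r$ the two sequences together have at most $\delta m/k$ indices below $6m$ that are $k$-irregular. Fix this $k$. Call $(i,j)$ {\it regular} if $i$ is $k$-regular for the first sequence and $j$ is $k$-regular for the second. Set
$$J_{ij}=\max_{|\beta|,|\beta'|\leq k}|\partial_\eta^\beta\partial_\xi^{\beta'}P_{ij}(0,0)|.$$
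Let $(i,j)$ be regular. Applying (\ref{regular}) in each variable in turn gives
\begin{equation}\label{derivs}
\|\partial_\eta^\beta\partial_\xi^{\beta'}P_{ij}\|_0\leq CJ_{ij}\quad,\quad|\beta|,|\beta'|\leq r.
\end{equation}

We claim that $\square(P_{ij};Y,Z)\geq cJ_{ij}$, where $Y,Z$ belong to $w_{ij}$. Choose a derivative that realises $J_{ij}$. We may take $|\beta|,|\beta'|\geq1$, since $P_{ij}$ vanishes on the coordinate planes. By (\ref{derivs}) and $k<r$, this derivative keeps its sign and has modulus at least $J_{ij}/2$ on a neighbourhood of $0$ of fixed size. By (M2), the neighbourhood contains a product of balls of a fixed radius $\ep'$ lying in $Y\times Z$. There the corresponding iterated finite difference with step $\ep'/(2k)$ has modulus at least $cJ_{ij}$. It is a sum of at most $4^k$ of the differences that define $\square$, and the claim follows.

Combining the claim with (\ref{box}), (\ref{approx}) and (\ref{derivs}), we get for every regular pair
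\begin{equation}\label{compare}
cJ_{ij}-8b^{-2}\leq\osc(w_{ij})\leq4\|F_{ij}\|_0\leq CJ_{ij}+8b^{-2}.
\end{equation}

{\bf Step 3. Following a level set.} By Lemma 3.1(a), raising $i$ or $j$ by one lowers $\log J_{ij}$ by an amount between $\lambda T/2$ and $2k\Lambda T$. This holds whether or not the pair is regular.

There is a regular pair $(i,i)$ with $2m\leq i<3m$. For it $\|F_{ii}\|_0>1/b$ by the choice of $n$, so $J_{ii}\geq c/b$ by (\ref{compare}). There is also a regular pair $(i,i)$ with $3m\leq i<4m$. For it $\|F_{ii}\|_0\leq1/b$, so $J_{ii}\leq C/b$. Hence for some $i_0\in[2m,4m]$ the number $J_*=J_{i_0i_0}$ lies between $c/b$ and $C/b$.

Start a walk at $(i_0,i_0)$. From $(i,j)$ move to $(i+1,j)$ if $J_{ij}\geq J_*$, and to $(i,j-1)$ otherwise. The first $m$ points of the walk are distinct, lie in $[m,5m]^2$, and satisfy $|\log(J_{ij}/J_*)|\leq2k\Lambda T$. So each row or column contains at most $1+8k\kappa\leq9k\kappa$ of them. The number of these points that are not regular is therefore at most $9k\kappa\cdot\delta m/k=m/2$.

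We have found at least $m/2\geq c\log b$ regular pairs with $c/b\leq J_{ij}\leq C/b$. Their blocks $w_{ij}$ occupy distinct intervals of positions, because $T>\max\tau$. All of them lie within $C\log b$ of position $0$.

\medskip

{\bf Step 4. Conclusion.} Let $w$ be one of these blocks. By (\ref{compare}), $\osc(w)\geq c/b$. Consider an extension $uwv$ and put $q=|u|+|v|$. By (\ref{box}), (\ref{approx}), (\ref{derivs}) and (M1),
$$\osc(uwv)\leq Cb^{-1}(\theta_0^q+b^{-\delta}).$$
Set $\theta_1=\theta_0^{\delta/2}$. If $\theta_0^q\geq b^{-2}$, the right-hand side is at most $C\theta_1^q/b$. Otherwise we use $\osc(uwv)\leq C\theta_0^q\leq C\theta_0^{q/2}/b$. Thus $\Omega_{\theta_1}(w)\leq C/b$. Applying all this with $Cb$ in place of $b$ gives (\ref{good}).\endofproof

\section{Iteration procedure and $L^2$ estimates}

The rest of the argument uses no smoothness. In this section $\theta\geq\theta_1$, $\Omega=\Omega_\theta\leq\Omega_{\theta_1}$, and $|b|$ is large. Call a word {\it good} if it satisfies (\ref{good}) with $|b|$ in place of $b$.

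Let $\|h\|_\theta\leq1$ and $h_n=L_{\ii b}^nh$. For a constant $0<\ep\leq\frac12\log(1/\theta)$, to be chosen in Lemma 5.2, define
$$H_0=1\ ,\qquad H_n=\max\{|h_n|^2,\ e^{-\ep}LH_{n-1}\}\ ,\qquad X_n=\{|h_n|^2\leq e^{-\ep}LH_{n-1}\}.$$
By the Cauchy--Schwarz inequality, $|h_n|^2\leq L|h_{n-1}|^2\leq LH_{n-1}$. Therefore
\begin{equation}\label{H}
e^{-\ep}LH_{n-1}\leq H_n\leq\exp(-\ep{\bf 1}_{X_n})\,LH_{n-1}.
\end{equation}

\stmt{Lemma 5.1.} {\it There are $C_2$ and $N_0$, independent of $b$, $h$, $\ep$ and $n$, such that
$$|h_n(x)-h_n(x')|\leq C_2\big(\theta^{|w|}+|b|\Omega(w)\big)H_n(x)^{1/2}$$
whenever $|w|\geq N_0$ and $x,x'\in[w]$.}

\pf Put $E(w)=\theta^{|w|}+|b|\Omega(w)$. By (\ref{Omega}), $E(jw)\leq\theta E(w)$ for a symbol $j$. Choose $N_0$ so that $e^{g(jx')}\leq\theta^{-1/4}e^{g(jx)}$ for $x,x'$ as in the statement. By (\ref{basic}), the weight $W=e^{g-\ii b\tau}$ satisfies $|W(jx)-W(jx')|\leq CE(w)e^{g(jx)}$.

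The case $n=0$ holds if $C_2\geq1$. If the estimate holds for $n$, then
\begin{align*}
|h_{n+1}(x)-h_{n+1}(x')|
&\leq\sum_j\Big(|W(jx')|\,|h_n(jx)-h_n(jx')|+|W(jx)-W(jx')|\,|h_n(jx)|\Big)\\
&\leq(\theta^{3/4}C_2+C)\,E(w)\,L(H_n^{1/2})(x).
\end{align*}
Now $L(H_n^{1/2})\leq(LH_n)^{1/2}\leq\theta^{-1/4}H_{n+1}^{1/2}$. So the induction closes once $\theta^{1/2}C_2+C\theta^{-1/4}\leq C_2$.\endofproof

\stmt{Lemma 5.2.} {\it There are $N$ and $\ep$, independent of $b$ and $h$, with the following property. For every $n\geq N$ and every good word $w$, the set $X_n$ contains a cylinder $[wv]$ with $|v|=N$.}

\pf Take $N\geq N_0$ large, and then $\ep$ so small that $(e^{N\ep}-1)e^{N\|g\|_0}\leq\theta^{2N}$. The constants in this proof do not depend on $N$.

Let $x\in[w]\setminus X_n$. For each word $u$ of length $N$ that can precede $w$, set
$$p_u=e^{g_N(ux)}\ ,\qquad z_u=e^{-\ii b\tau_N(ux)}h_{n-N}(ux).$$
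Then $\sum p_u=1$ and $\sum p_uz_u=h_n(x)$. Since $x\notin X_n$, (\ref{H}) gives $|h_n(x)|^2>e^{-N\ep}L^NH_{n-N}(x)>0$. Hence
\begin{align*}
\sum_up_u\Big(|z_u-h_n(x)|^2+\big(H_{n-N}(ux)-|z_u|^2\big)\Big)&=L^NH_{n-N}(x)-|h_n(x)|^2\\
&\leq(e^{N\ep}-1)|h_n(x)|^2.
\end{align*}
All terms on the left are non-negative, and $p_u\geq e^{-N\|g\|_0}$. So for every $u$,
\begin{equation}\label{aligned}
z_u=h_n(x)(1+O(\theta^N))\ ,\qquad H_{n-N}(ux)\leq2|h_{n-N}(ux)|^2.
\end{equation}

Let $x'$ be another point of $[w]\setminus X_n$. Since $|b|\Omega(uw)\leq\theta^N$, Lemma 5.1 and the second part of (\ref{aligned}) give $h_{n-N}(ux')=h_{n-N}(ux)(1+O(\theta^N))$. Also $|b\psi_y(ux,ux')|\leq\theta^N$ by (\ref{basic}). Use the first part of (\ref{aligned}) at both $x$ and $x'$, and then (\ref{cocycle}). We obtain
$$\frac{h_n(x')}{h_n(x)}=e^{\ii b\psi_{yu}(x,x')}(1+O(\theta^N))$$
for every past $yu$. The left-hand side does not depend on the past, and $|b|\osc(w)\leq1$. It follows that for all pasts $y,y'$,
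\begin{equation}\label{flat}
|b|\,|\psi_y(x,x')-\psi_{y'}(x,x')|\leq C\theta^N.
\end{equation}

Moving $x$ or $x'$ within a cylinder $[wv]$ with $|v|=N$ changes $b\psi_y(x,x')$ by at most $|b|\osc(wv)\leq\theta^N$. Suppose that every such cylinder contains a point outside $X_n$. Then (\ref{flat}) holds, with a larger $C$, for all $x,x'\in[w]$. This gives $c_1\leq|b|\osc(w)\leq C\theta^N$, which is false for large $N$.\endofproof

\stmt{Lemma 5.3.} {\it For $n\geq3C_1\log|b|$ we have $\int|h_n|^2\,d\nu\leq Ce^{-cn}$.}

\pf Iterating (\ref{H}) and using $L^*\nu=\nu$, we get
\begin{equation}\label{product}
\int|h_n|^2\,d\nu\leq\int H_n\,d\nu\leq\int\exp\Big(-\ep\sum_{j=1}^n{\bf 1}_{X_j}(\sigma^jx)\Big)\,d\nu(x).
\end{equation}
If $w$ and $uwv$ are both good, then $c_1\leq\theta^{|u|+|v|}$ by (\ref{Omega}). So there is a constant $K$ such that at most $K$ good subwords of $x$ begin at a given position, and at most $K$ end at a given position.

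Call $t\leq n$ {\it marked} for $x$ if $w=x_j\ldots x_{t-1}$ is good for some $j\geq N$. Take the least such $j$, and let $[wv]\subset X_j$ be the cylinder given by Lemma 5.2, chosen once for each $(w,j)$. Call $t$ {\it successful} if $x_t\ldots x_{t+N-1}=v$. The sum in (\ref{product}) is at least $1/K$ times the number of successful $t$. Proposition 4.2, applied to consecutive pieces of $x_N\ldots x_{n-1}$, shows that {\it every} $x$ has at least $cn$ marked times.

Whether $t$ is marked depends only on $x_0,\ldots,x_{t-1}$. Given these symbols, a marked $t$ is successful with probability at least some constant $p_0>0$, by (\ref{RPF}). Let ${\sf M}_l$ and ${\sf S}_l$ be the numbers of marked and of successful times congruent to $l$ modulo $N$. With $q=1-p_0(1-e^{-\ep/K})<1$, successive conditioning gives
$$\int e^{-\ep{\sf S}_l/K}q^{-{\sf M}_l}\,d\nu\leq1.$$
For each $x$ we have ${\sf M}_l\geq cn/N$ for some $l$. Hence the right-hand side of (\ref{product}) is at most $Nq^{cn/N}$.\endofproof

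\section{Proofs of the main results}

{\it Proof of Theorem} 1.2. Let $\|h\|_\theta\leq1$. Lemma 5.3 applies to $h$, with $\max\{\theta,\theta_1\}$ in place of $\theta$. For $n\geq3C_1\log|b|$, this lemma, (\ref{RPF}) and (\ref{LY}) give
$$\|h_{2n}\|_0\leq\|L^n|h_n|\,\|_0\leq\int|h_n|\,d\nu+Ce^{-cn}\|h_n\|_\theta\leq C|b|e^{-cn}.$$
Another application of (\ref{LY}) gives $\|h_{3n}\|_\theta\leq C|b|^2e^{-cn}$. Using (\ref{LY}) for the remaining exponents, we get $\|L_{\ii b}^n\|_\theta\leq|b|^Ce^{-cn}$ for all $n\geq0$ and all large $|b|$.

The function $s\mapsto\log\|L_s^n\|_\theta$ is subharmonic. On the disc $|s-\ii b|\leq1$ it is at most $C\log|b|+Cn$, by (\ref{LY}). On the vertical diameter it is at most $C\log|b|-cn$. In either half-disc, the harmonic measure of this diameter seen from $a+\ii b$ is $1-O(|a|)$. So for a small $a_0>0$ and a smaller $c$,
\begin{equation}\label{strip}
\|L_{a+\ii b}^n\|_\theta\leq|b|^Ce^{-cn}\quad,\quad|a|\leq a_0,\ |b|\geq b_0,\ n\geq0.
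\end{equation}
The norms $\|\cdot\|_\theta$ and $\|\cdot\|_{\theta,b}$ differ by a factor of at most $|b|$. For $n\geq T_0\log|b|$ with $T_0$ large, all powers of $|b|$ are absorbed by $e^{-cn/2}$.\endofproof

\bigskip

\noindent
{\it Proof of Theorem} 1.1. We use two facts from \cite{BR}. First, $\m$ is the image under $(z,u)\mapsto\phi_u\pi(z)$ of the normalised measure $\mu\times du$ on $\{0\leq u<\tau(z)\}$. Here $\mu$ is the invariant extension to $\Sigma$ of the measure $\nu$ of Sect.~2.2, for a H\"older function $f$ on $\Sigma^+$ cohomologous to $\int_0^{\tau(z)}F_0(\phi_u\pi z)\,du$. Second, $\m$ is mixing, since a contact Anosov flow is topologically mixing.

We may assume that $\|A\|_\alpha,\|B\|_\alpha\leq1$ and $\int A\,d\m=0$. Let $\varrho(t)=\int A\cdot(B\circ\phi_t)\,d\m$ for $t\geq0$, and $\varrho(t)=0$ for $t<0$. Set $B_s(z)=\int_0^{\tau(z)}e^{-su}B(\phi_u\pi z)\,du$, and define $A_s$ in the same way. For $\Re s>0$, the Laplace transform $\hat\varrho(s)$ is a constant multiple of
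\begin{equation}\label{series}
\sum_{n\geq0}\int A_{-s}\,e^{-s\tau_n}\,(B_s\circ\sigma^n)\,d\mu,
\end{equation}
plus an entire function bounded on $|\Re s|\leq1$.

Take differences of conditional expectations to write $A_{-s}=\sum_{j\geq0}A^{(j)}$ and $B_s=\sum_{j\geq0}B^{(j)}$. The $j$-th terms depend only on the coordinates in $[-j,j]$ and are holomorphic in $s$. By H\"older continuity they are $O(\vartheta^j)$ for some $\vartheta<1$, uniformly for $|\Re s|\leq1$. Choose $\theta>\max\{\vartheta,\theta_0\}$ with $f\in\ff_\theta$. By (\ref{LY}), $\|L^j(A^{(j)}\circ\sigma^j)\|_\theta\leq C(\vartheta/\theta)^j$. So $\tilde A=\sum_jL^j(A^{(j)}\circ\sigma^j)$ is holomorphic in $s$ and bounded in $\ff_\theta$. It satisfies $\int A_{-s}\Phi\,d\mu=\int\tilde A\Phi\,d\nu$ for all bounded $\Phi$ that depend only on the future.

Insert $B_s=\sum_kB^{(k)}$ in (\ref{series}). The terms with $n<k$ have a bounded holomorphic sum on a small strip $|\Re s|\leq a_1$. The terms with $n\geq k$ add up to
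$$\sum_{k\geq0}\int\big((I-L_s)^{-1}\tilde A\big)\,e^{-s\tau_k}\,(B^{(k)}\circ\sigma^k)\,d\nu.$$
For small $a_1$ the essential spectral radius of $L_s$ is less than $1$ on the strip, so $(I-L_s)^{-1}$ is meromorphic there. By (\ref{strip}), it is holomorphic and polynomially bounded where $|{\rm Im}\,s|\geq b_0$. After decreasing $a_1$, its finitely many poles in the strip lie on the imaginary axis. None of them is a pole of $\hat\varrho$, because $\varrho(t)\to0$ implies $a\hat\varrho(a+\ii b)\to0$ as $a\downarrow0$. Using the maximum principle near these points, we conclude that $\hat\varrho$ is holomorphic on the strip and $|\hat\varrho(s)|\leq C(1+|s|)^q$ there. The constants $C$ and $q$ do not depend on $A$ and $B$.

Finally, take $\chi\in C_c^\infty(0,1)$ with integral $1$, and set $\chi_\ep(t)=\ep^{-1}\chi(t/\ep)$ for $0<\ep\leq1$. Laplace inversion and a shift of the contour give
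$$(\varrho*\chi_\ep)(t)=\frac1{2\pi\ii}\int_{\Re s=-a_1}e^{st}\hat\varrho(s)\hat\chi(\ep s)\,ds=O(\ep^{-q-1}e^{-a_1t}).$$
Since $B$ is $\alpha$-H\"older, $|\varrho(t)-(\varrho*\chi_\ep)(t)|\leq C\ep^\alpha$ for $t\geq1$. The choice $\ep=e^{-a_1t/(q+1+\alpha)}$ completes the proof.\endofproof

\end{document}
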